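\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Extinction of Convex Bodies under Curvature Flow:\\ Dimension-Free Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the extinction time of every convex body in $\R^m$ under mean curvature flow. It depends only on the minimal width of the body and on the inradius and Gaussian mean norm of one projection. A similar formula holds for the flow by the sum of the $n$ largest principal curvatures, which governs online vector balancing with $n$ vectors per round. For the cube we obtain $1/\tau=4\log k-2\log\log k+O(1)$ with $k=n+1$, uniformly in the dimension. This closes the gap left by Guillen and Kobzar for the online Koml\'os game.\\\\
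\noindent\textbf{Key words:} Mean curvature flow, extinction time, stochastic control, online vector balancing
\end{abstract}

\section{Introduction}

\noindent Let $K\subset\R^m$, $m\ge2$, be a convex body, and let its boundary move inwards with normal velocity
\[
\kappa_1+\dots+\kappa_n .
\]
Here $\kappa_1\ge\dots\ge\kappa_{m-1}$ are the principal curvatures and $1\le n\le m-1$. The body disappears at a finite time $\tau_n(K)$. We ask how this time depends on $K$ when the dimension is allowed to be large. The question arises in two settings.
\begin{itemize}
\item For \emph{mean curvature flow}, $n=m-1$, a smooth strictly convex hypersurface contracts to a point \cite{Hu}, and $\tau_n(K)$ is the time at which this happens.
\item In \emph{online vector balancing} \cite{Sp,KS,GK}, $K$ is the unit ball of a norm. In each round Paul chooses an $m\times n$ matrix $A$ whose columns have Euclidean length at most one, and Carol then chooses signs $\eta\in\{\pm1\}^n$. The value after $T$ rounds is
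\begin{equation}\label{game}
V_T=\max_{A_1}\min_{\eta_1}\cdots\max_{A_T}\min_{\eta_T}\|A_1\eta_1+\dots+A_T\eta_T\|_K .
\end{equation}
Guillen and Kobzar \cite{GK} showed that $V_T\sim\sqrt{T/2\tau}$ as $T\to\infty$, where $\tau$ is the extinction time of $K$ under a curvature flow. When $K$ is the cube $Q_m=[-1,1]^m$, this is their online Koml\'os game.
\end{itemize}

\noindent Several estimates are known for mean curvature flow. They include the lower bound $2(|K|/|\partial K|)^2$ of Giga and Yama-uchi \cite{GY}, upper bounds of isoperimetric type \cite{ES3,CDPY}, and the upper bound by min--max width of Colding and Minicozzi \cite{CM}. These do not give the order of the extinction time in high dimension. For the cube the lower bound is $2/m^2$, while the upper bounds do not tend to zero. The closest earlier work is \cite{GK}, where centrally symmetric bodies are studied by comparison with a linear heat equation. For the cube, \cite[Theorem 1.2]{GK} gives
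\begin{equation}\label{gk}
\frac{1-o(1)}{4\log m}\le\tau_{m-1}(Q_m)\le\frac{1+o(1)}{2\log m},
\end{equation}
which leaves the constant undetermined.\\

\noindent Here we find the order of $\tau_n(K)$ for all $m$, all $n$ and all convex bodies, symmetric or not, with constants that depend on none of them. We also give an asymptotically exact formula for a large class of bodies. For the cube we determine $1/\tau_n$ up to a bounded additive error; in particular, the lower bound in \eqref{gk} is the true asymptotics.\\

\noindent The proofs use barriers, and the idea of building barriers from the heat equation is taken from \cite{GK}. We are also guided by the representation of \cite{BCQ,ST}, in which mean curvature flow describes a Brownian motion kept inside $K$ by a control that cancels one direction of the noise. We show that this control is worth a displacement of at most $O(\sqrt t)$ in any dimension. Such a displacement matters only if $K$ is thin, and one thin direction can be treated separately.\\

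\noindent\emph{Notation.} We write $B$ for the Euclidean unit ball, $G$ for a standard Gaussian vector, and $Z$ for a standard normal variable, with density $\gamma$. The heat semigroup is $P_tf(x)=\E f(x+\sqrt{2t}\,G)$. For a convex body $A$, $h_A$ is its support function and $r(A)$ its inradius. If $0$ is interior to $A$, we put $\|v\|_A=\inf\{s>0:v\in sA\}$, even when $A$ is not symmetric. Projections are always orthogonal. The relation $a\asymp b$ means that $a/b$ lies between two positive absolute constants.

\section{General convex bodies}

\subsection{Level set flows and barriers}

For $p\ne0$ and a symmetric matrix $N$, set
\[
F_n(p,N)=\max_{\operatorname{rank}\Pi=n,\ \Pi p=0}\tr(\Pi N),\qquad
F_n^+(p,N)=\max_{\operatorname{rank}\Pi\le n,\ \Pi p=0}\tr(\Pi N),
\]
where $\Pi$ ranges over projections. The first operator describes motion by $\kappa_1+\dots+\kappa_n$. The second replaces each curvature by its positive part, and is the one produced by the game. \emph{Throughout, $F$ denotes either of the two operators, and the theorems hold for both.} The level set equation is
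\begin{equation}\label{ls}
u_t=F(\nabla u,D^2u).
\end{equation}
It is understood in the viscosity sense, with the semicontinuous envelopes of $F$ at $p=0$.\\

\noindent Both operators are geometric, degenerate elliptic, continuous for $p\neq0$, and bounded by $n\|N\|$. We may therefore use the following standard facts \cite{CGG,ES1,Giga}.
\begin{enumerate}
\item A continuous subsolution and a continuous supersolution that are ordered on the parabolic boundary of a bounded cylinder are ordered inside it.
\item Composition with a continuous nondecreasing function preserves subsolutions and supersolutions.
\item Let $K$ be compact. Let $u_0:\R^m\to[0,1]$ be continuous, have zero set $K$, and equal $1$ outside a compact set. Then \eqref{ls} has a solution $u$ with initial value $u_0$, with values in $[0,1]$ and equal to $1$ outside a fixed ball. The sets $K_t=\{u(\cdot,t)=0\}$ do not depend on the choice of $u_0$.
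\end{enumerate}

\begin{dfn}[Extinction time]
We put $\tau_n(K)=\sup\{t:K_t\ne\emptyset\}$ and $\omega_n(K)=(2\tau_n(K))^{-1/2}$.
\end{dfn}

\noindent The flow preserves inclusions, commutes with isometries, and satisfies $(\lambda K)_{\lambda^2t}=\lambda K_t$. We use comparison in the following form.

\begin{lem}\label{bar}
Let $K$ be compact and let $\varphi:\R^m\times[0,\infty)\to(-\infty,\infty]$ be continuous.
\begin{enumerate}
\item[(a)] Suppose that $\varphi$ is a subsolution of \eqref{ls} on $\{\varphi<\infty,\ t>0\}$ and that $\varphi(\cdot,0)\le0$ on $K$. Then $\varphi(\cdot,t)\le0$ on $K_t$.
\item[(b)] Suppose that $\varphi$ is a supersolution on that set, that $\{\varphi\le1,\ t\le T\}$ is bounded for every $T$, and that $\{\varphi(\cdot,0)\le0\}\subset K$. Then $\{\varphi(\cdot,t)\le0\}\subset K_t$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $v=\min(\varphi_+,1)$ is a subsolution in case (a) and a supersolution in case (b), since it is constant near any point where $\varphi=\infty$. In case (a), choose $u_0=\max\{v(\cdot,0),\min(\dist(\cdot,K),1)\}$. Comparison on a large ball gives $v\le u$. In case (b), choose $u_0=\min\{v(\cdot,0),\dist(\cdot,K)\}$. Comparison gives $u\le v$.
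\end{proof}

\noindent Affine barriers show that $K_t\subset K$ when $K$ is convex. A smooth function $\varphi$ is a subsolution for both operators if, at each point,
\begin{equation}\label{sub}
\varphi_t\le F_n(\nu,D^2\varphi)\quad\text{for some unit vector $\nu$ with }\nabla\varphi\in\R\nu .
\end{equation}
It is a supersolution for both operators if
\begin{equation}\label{sup}
\varphi_t\ge\tr(\Pi D^2\varphi)\quad\text{for every projection $\Pi$ of rank at most $n$ with }\Pi\nabla\varphi=0 .
\end{equation}

\subsection{Comparison with a control problem}

Let $E$ be a Euclidean space and $W$ a Brownian motion in $E$. For an integer $j\ge1$, let $\mathcal A_j$ be the set of symmetric operators $a$ on $E$ with $0\le a\le \mathrm{Id}$ and $\tr a\le j$. Let $\mathcal X_j$ be the set of random vectors
\[
X=\int_0^1\sigma_s\,dW_s,
\]
where $\sigma$ is progressively measurable and $\sigma_s\sigma_s^T\in\mathcal A_j$.

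\begin{dfn}[Mean norm]
For a convex body $A\subset E$, we put
\[
M_j(A)=\inf_{o\in\operatorname{int}A}\ \sup_{X\in\mathcal X_j}\E\|X\|_{A-o},\qquad
\ell(A)=\inf_{o\in\operatorname{int}A}\E\|G\|_{A-o}.
\]
\end{dfn}

\noindent Let $W'$ be an independent Brownian motion. Then $X+\int_0^1(\mathrm{Id}-\sigma\sigma^T)^{1/2}dW'$ is standard Gaussian, and its conditional mean given $W$ is $X$. By Jensen's inequality $M_j\le\ell$, and
\[
M_j(A)=\ell(A)\quad\text{if } j\ge\dim E .
\]
The function $o\mapsto\|v\|_{A-o}=\sup_{|\theta|=1}(\theta\cdot v)_+/(h_A(\theta)-\theta\cdot o)$ is convex. Hence both infima are attained at $o=0$ when $A=-A$.\\

\noindent For a convex Lipschitz function $f$ on $E$, define
\[
U_f(x,t)=\sup_{X\in\mathcal X_n}\E f(x+\sqrt{2t}\,X).
\]
This function is convex in $x$, has the same Lipschitz constant in $x$ as $f$, is uniformly continuous, and satisfies $U_f\ge f=U_f(\cdot,0)$. It is the value function of a standard control problem \cite{FS,DHP}. It is thus a viscosity solution of
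\begin{equation}\label{hjb}
U_t=S_n(D^2U),\qquad S_n(N)=\max_{a\in\mathcal A_n}\tr(aN),
\end{equation}
and dynamic programming gives
\begin{equation}\label{dpp}
U_f(x,t+h)\ge\E\, U_f(x+\sqrt{2h}\,a^{1/2}G,\,t),\qquad a\in\mathcal A_n,\ h>0 .
\end{equation}

\begin{lem}\label{smooth}
For every $\delta>0$ there is a smooth function $\widetilde U$ on $E\times[0,\infty)$ such that $f\le\widetilde U\le U_f+\delta$, $|\nabla\widetilde U|\le\operatorname{Lip}f$ and $\widetilde U_t\ge S_n(D^2\widetilde U)$.
\end{lem}

\begin{proof}
Put $\widetilde U(x,t)=\int U_f(x-y,t+s)\chi(y,s)\,dy\,ds$. Here $\chi$ is a smooth probability density, even in $y$, with compact support in $\{s>0\}$ close to the origin. The upper bound follows from uniform continuity, and the lower bound from $U_f\ge f$ and Jensen's inequality. The Lipschitz bound and \eqref{dpp} pass to $\widetilde U$. Differentiating \eqref{dpp} at $h=0$ gives $\widetilde U_t\ge\tr(aD^2\widetilde U)$ for each $a\in\mathcal A_n$.
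\end{proof}

\noindent The next lemma is the dimension-free estimate in the opposite direction. Its proof tests a sup-convolution along a hyperplane, a device akin to the arguments for distance functions in \cite{AS}.

\begin{lem}\label{outer}
Let $K$ be compact, let $f$ be $1$-Lipschitz on $\R^m$ with $f\le0$ on $K$, and let $x\in K_t$.
\begin{enumerate}
\item[(a)] If $f$ is convex, then $U_f(x,t)\le\sqrt{2t}$.
\item[(b)] If $n=m-1$, then $P_tf(x)\le2\sqrt{t/\pi}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\alpha>0$, consider the continuous function
\[
v(x,t)=\max_y\{U_f(y,t)-\alpha|x-y|^2\}-2\alpha t-\frac1{4\alpha}.
\]
Since $f$ is $1$-Lipschitz, $v(\cdot,0)\le f$. We show that $v$ is a subsolution of \eqref{ls}.

Let a smooth function $\varphi$ touch $v$ from above at $(x_0,t_0)$, with $t_0>0$, and let $y_0$ attain the maximum there. Choose a unit vector $\nu$ with $\nabla\varphi(x_0,t_0)\in\R\nu$. Put $\Pi=\mathrm{Id}-\nu\nu^T$ and $x(y)=x_0+\Pi(y-y_0)$. Then
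\[
\psi(y,t)=\varphi(x(y),t)+\alpha|x(y)-y|^2+2\alpha t+\frac1{4\alpha}
\]
touches $U_f$ from above at $(y_0,t_0)$. At this point
\[
\psi_t=\varphi_t+2\alpha,\qquad D^2\psi=\Pi D^2\varphi\,\Pi+2\alpha\nu\nu^T .
\]
As $U_f$ is convex, $D^2\psi\ge0$, and so $\Pi D^2\varphi\,\Pi\ge0$. Since $n\le m-1$, it follows that $S_n(\Pi D^2\varphi\,\Pi)=F_n(\nu,D^2\varphi)$. By \eqref{hjb} and the subadditivity of $S_n$,
\[
\varphi_t+2\alpha\le S_n(D^2\psi)\le F_n(\nu,D^2\varphi)+2\alpha .
\]
Thus $v$ is a subsolution. Lemma \ref{bar}(a) gives $U_f(x,t)\le2\alpha t+1/(4\alpha)$ for $x\in K_t$, and we take $\alpha=(8t)^{-1/2}$.

(b) For every unit vector $\nu$, Gaussian integration by parts gives
\[
|\partial^2_{\nu\nu}P_tf|\le\frac{\E|Z|}{\sqrt{2t}}=\frac1{\sqrt{\pi t}} .
\]
Since $F_{m-1}(\nu,N)=\tr N-\nu^TN\nu$, the function $P_tf-2\sqrt{t/\pi}$ satisfies \eqref{sub}. We conclude by Lemma \ref{bar}(a).
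\end{proof}

\begin{rmk}
Part (b) needs no convexity. Suppose that $F=F_{m-1}$ and $K=\{f\le0\}$, where $f$ is $1$-Lipschitz and tends to infinity at infinity. The same computation shows that $P_tf+2\sqrt{t/\pi}$ is a supersolution. Hence, in every dimension,
\[
\{P_tf\le-2\sqrt{t/\pi}\}\subset K_t\subset\{P_tf\le2\sqrt{t/\pi}\}.
\]
\end{rmk}

\noindent We shall apply Lemma \ref{outer} to distance functions. The following lemma converts the result into a bound on the mean norm.

\begin{lem}\label{centre}
Let $A\subset E$ be a convex body, $y\in A$ and $s>0$. If $\E\dist(y+sX,A)\le s$ for all $X\in\mathcal X_j$, then
\[
\sqrt{M_j(A)}\le s^{-1/2}+r(A)^{-1/2}.
\]
\end{lem}

\begin{proof}
Write $r=r(A)$ and choose $o_1$ with $o_1+rB\subset A$. For $0<\eps<1$, let $o=(1-\eps)y+\eps o_1$. With $d=\dist(y+sX,A)$ we have
\[
sX\in(A-y)+\frac dr(A-o_1),\qquad A-o=(1-\eps)(A-y)+\eps(A-o_1).
\]
Both $A-y$ and $A-o_1$ are convex and contain $0$. Therefore $\|sX\|_{A-o}\le(1-\eps)^{-1}+d/(r\eps)$. Taking expectations gives
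\[
M_j(A)\le\frac1{s(1-\eps)}+\frac1{r\eps}.
\]
The minimum over $\eps$ of the right-hand side is $(s^{-1/2}+r^{-1/2})^2$.
\end{proof}

\subsection{Order of the extinction time}

Let $w$ be the minimal width of $K$, and let $e$ be any unit vector along which the width is $w$. Let $L$ be the projection of $K$ onto $e^\perp$, regarded as a convex body in $e^\perp$, and let $\rho=r(L)$. Our main result expresses the extinction time through these quantities.

\begin{theo}[Extinction time of a convex body]\label{main}
For every $m\ge2$, every $1\le n\le m-1$ and every convex body $K\subset\R^m$,
\[
\frac1{300}\le\tau_n(K)\Big(\frac1{w\rho}+M_n(L)^2\Big)\le60 .
\]
In particular, for mean curvature flow,
\[
\frac1{\tau_{m-1}(K)}\asymp\frac1{w\rho}+\ell(L)^2 .
\]
\end{theo}

\begin{rmk}
The two terms correspond to two ways of disappearing. The rim of a flat body recedes at a speed of order $1/w$, as for the ancient solutions of \cite{BLT}, and has a distance $\rho$ to cover. Meanwhile the projection $L$ shrinks under its own curvature. The numerical constants have not been optimized. For $n<m-1$, the quantity $M_n(L)$ is the value of a control problem, and we do not have a closed formula for it in general.
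\end{rmk}

\begin{ex}
Let $K$ be an ellipsoid with semi-axes $a_1\le\dots\le a_m$. Then $w=2a_1$ and $\rho=a_2$. By It\^o's isometry, $\E\|X\|_L^2\le\sum_{i=2}^{n+1}a_i^{-2}$ for all $X\in\mathcal X_n$. Equality holds for the standard Gaussian vector on the $n$ shortest axes of $L$, and the first and second moments of a Gaussian norm are comparable. Hence
\[
\frac1{\tau_n(K)}\asymp\frac1{a_1a_2}+\sum_{i=2}^{n+1}\frac1{a_i^2}.
\]
Neither term can be omitted. The projection is also necessary: as $a_2\to\infty$ with $m=2$ and $a_1=1$, we have $\ell(K)\asymp1$ but $\tau_1(K)\to\infty$.
\end{ex}

\section{Sharp constants and vector balancing}

\subsection{Bodies with large mean norm}

When the product $r(K)M_n(K)$ is large, no projection is needed and the constant can be identified.

\begin{theo}[Asymptotically exact formula]\label{exact}
Let $K$ be a convex body with inradius $r$. Let $M=M_n(K)$; when $n=m-1$, one may also take $M=\ell(K)$. Then
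\[
\sqrt M-\frac1{\sqrt r}\le\sqrt{\omega_n(K)}\le\sqrt M .
\]
In particular $2M^2\tau_n(K)\to1$ as $rM\to\infty$, uniformly in $m$, $n$ and $K$. If $K=-K$, then
\begin{equation}\label{sym}
M_n(K)-\frac1r\le\omega_n(K)\le M_n(K),\qquad
\ell(K)-\frac{\sqrt{2/\pi}}{r}\le\omega_{m-1}(K)\le\ell(K).
\end{equation}
\end{theo}

\begin{ex}
For the unit ball of $\ell_1^m$ we have $\ell(K)=m\sqrt{2/\pi}$ and $r=m^{-1/2}$. Hence
\[
\tau_{m-1}=\frac{\pi}{4m^2}\big(1+O(m^{-1/2})\big).
\]
For the regular simplex with inradius one, convexity and symmetry show that the best centre is the centroid. Then $\ell(K)$ is $\sqrt{1+1/m}$ times the expected maximum of $m+1$ independent standard normal variables, and $\tau_{m-1}\sim1/(4\log m)$.
\end{ex}

\subsection{The cube}

Inequality \eqref{sym} already gives $\tau_{m-1}(Q_m)\sim1/(4\log m)$. Its error is too large to reveal the second term, for which we use barriers adapted to the product structure. For $k\ge2$, let $\beta_k>0$ be the solution of $k\gamma(\beta_k)=\beta_k$. Taking logarithms shows that $\beta_k^2=2\log k-\log\log k+O(1)$.

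\begin{theo}[Extinction time of the cube]\label{cube}
For all $1\le n\le m-1$, with $k=n+1$,
\[
\beta_k^2-29\le\omega_n(Q_m)^2\le\beta_k^2+7 .
\]
Consequently $1/\tau_n(Q_m)=4\log k-2\log\log k+O(1)$, uniformly in $m$ and $n$.
\end{theo}

\subsection{Online vector balancing}

\begin{cor}[Long-run value of the game]\label{cor}
Let $K=-K$ and $1\le n\le m-1$. The limit $V=\lim_{T\to\infty}V_T/\sqrt T$ of the game \eqref{game} satisfies
\[
V^2\asymp\frac1{w\rho}+M_n(L)^2,\qquad M_n(K)-\frac1{r(K)}\le V\le M_n(K).
\]
For the online Koml\'os game, for all $n\ge1$ and $m\ge2$,
\[
V^2=2\log k-\log\log k+O(1),\qquad k=\min(n+1,m).
\]
\end{cor}

\begin{rmk}
The existence of the limit is due to \cite{GK}. For $n\ge m-1$, their bounds place $V/\sqrt{\log m}$ between $1-o(1)$ and $\sqrt2+o(1)$. The corollary shows that the constant is $\sqrt2$. It also shows that, with $n$ vectors per round, all dimensions beyond $n+1$ together change $V^2$ by a bounded amount. We do not identify the $O(1)$ term.
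\end{rmk}

\section{Proofs}

\paragraph{Proof of Theorem \ref{main}}
Write points of $\R^m$ as $(y,z)$, with $y\in e^\perp$ and $z\in\R$. After a translation along $e$, we have $K\subset L\times I$, where $I=[-w/2,w/2]$. For $c>0$, let
\[
\Gamma_c(z)=-c^{-1}\log\cos(cz)\quad\text{if }|z|<\frac\pi{2c},\qquad\Gamma_c(z)=\infty\quad\text{otherwise}.
\]
This is the profile of the grim reaper, the translating solution of curve shortening flow. It satisfies $\Gamma_c'=\tan(cz)$ and $\Gamma_c''=c/\cos^2(cz)$.

Two lemmas prepare the upper bound. In both we use the following observation. If $N\ge0$ and $\zeta$ is a unit vector orthogonal to $p$, then $F_n(p,N)\ge\zeta^TN\zeta$.

\begin{lem}\label{wedge}
Let $x\in K_t$, and put $d(\theta)=h_K(\theta)-\theta\cdot x$. For all unit vectors $\theta$ and $\theta'$,
\[
d(\theta)+d(\theta')\ge2\sqrt{t/\pi}\,\sin\angle(\theta,\theta').
\]
\end{lem}

\begin{proof}
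Since $d\ge0$, we may assume that $\theta\ne\pm\theta'$. Write $\theta=a\xi+b\xi'$ and $\theta'=-a\xi+b\xi'$, where $\xi,\xi'$ are orthonormal and $a,b>0$. Then $a^2+b^2=1$ and $2ab=\sin\angle(\theta,\theta')$. With $h=h_K(\theta)$ and $h'=h_K(\theta')$, define
\[
\varphi(v,s)=a\,g\Big(\xi\cdot v-\frac{h-h'}{2a},\,s\Big)+b\,\xi'\cdot v-\frac{h+h'}2,\qquad
g(u,s)=\E\big|u+b\sqrt{2s}\,Z\big| .
\]
We have $\varphi(v,0)=\max(\theta\cdot v-h,\ \theta'\cdot v-h')$, which is nonpositive on $K$. Moreover $g_s=b^2g''$, $g''\ge0$ and $|g'|\le1$. Let $\zeta$ be the unit vector proportional to $b\xi-ag'\xi'$. It is orthogonal to $\nabla\varphi$, and
\[
\zeta^TD^2\varphi\,\zeta=\frac{ab^2g''}{b^2+a^2g'^2}\ge ab^2g''=\varphi_s .
\]
Thus $\varphi$ is a subsolution, and $\varphi(x,t)\le0$ by Lemma \ref{bar}(a). To conclude, note that
\[
g(\cdot,t)\ge g(0,t)=2b\sqrt{t/\pi},\qquad b\,\xi'\cdot x-\frac{h+h'}2=-\frac{d(\theta)+d(\theta')}2 .\qedhere
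\]
\end{proof}

\begin{lem}\label{thin}
If $K_t\ne\emptyset$, then $t\le\pi w\rho$ and $t\le4\pi\rho^2$.
\end{lem}

\begin{proof}
Let $x=(y_*,z_*)\in K_t$. We distinguish two cases.\\

\noindent\emph{The case $w\le4\rho$.} Put $c=\pi/(2w)$. For a unit vector $\theta\in e^\perp$, consider
\[
\varphi(y,z,s)=\theta\cdot y-h_L(\theta)+\Gamma_c(z)-\Gamma_c(w/2)+cs .
\]
It is nonpositive on $K$ at time zero. The unit vector $\zeta=\cos(cz)e-\sin(cz)\theta$ is orthogonal to $\nabla\varphi$, and $\zeta^TD^2\varphi\,\zeta=c=\varphi_s$. So $\varphi$ is a subsolution. Since $\Gamma_c\ge0$ and $\Gamma_c(w/2)=(w\log2)/\pi\le w/4$, Lemma \ref{bar}(a) gives
\[
\theta\cdot y_*+ct-w/4\le h_L(\theta).
\]
This holds for every $\theta$, so $ct-w/4\le\rho$. It follows that $t\le4w\rho/\pi\le16\rho^2/\pi$, which implies both bounds.\\

\noindent\emph{The case $w>4\rho$.} The outer normals at the contact points of a largest ball in $L$ contain $0$ in their convex hull. Hence there is a probability measure $\mu$ on the unit sphere of $e^\perp$ with $\int\theta\,d\mu=0$ and
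\begin{equation}\label{dual}
\int\big(h_L(\theta)-\theta\cdot y\big)\,d\mu(\theta)=\rho\quad\text{for all }y\in e^\perp .
\end{equation}
The matrix $\Sigma=\int\theta\theta^Td\mu$ has trace one. Let $\lambda_1$ be its largest eigenvalue, with unit eigenvector $v$. For $y,y'\in L$ the integrands in \eqref{dual} are nonnegative, so
\[
\lambda_1\,v\cdot(y-y')=\int(\theta\cdot v)\,\theta\cdot(y-y')\,d\mu\le\int|\theta\cdot(y-y')|\,d\mu\le2\rho .
\]
The width of $L$ along $v$ equals that of $K$, and is therefore at least $w$. This shows that $\lambda_1\le2\rho/w<1/2$.

We have $h_K=h_L$ on $e^\perp$. Integrate Lemma \ref{wedge} against $\mu\otimes\mu$, and use \eqref{dual} together with $\sin\ge\sin^2$ on $[0,\pi]$. We get
\[
\rho\ge\sqrt{t/\pi}\,(1-\tr\Sigma^2)\ge\sqrt{t/\pi}\,(1-\lambda_1)\ge\tfrac12\sqrt{t/\pi}.
\]
Thus $t\le4\pi\rho^2\le\pi w\rho$.
\end{proof}

\noindent\emph{Upper bound.} Let $t>0$, $(y_*,z_*)\in K_t$ and $s=\sqrt{2t}$. Lemma \ref{outer}(a), applied to $f(y,z)=\dist(y,L)$, gives
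\[
\E\dist(y_*+sX,L)\le s
\]
for every $X\in\mathcal X_n$ on $e^\perp$. By Lemma \ref{thin}, $\rho\ge s/\sqrt{8\pi}$. Lemma \ref{centre} then yields
\[
t\,M_n(L)^2\le\tfrac12\big(1+(8\pi)^{1/4}\big)^4\le56 .
\]
We add the bound $t/(w\rho)\le\pi$ from Lemma \ref{thin} and take the supremum over $t$.\\

\noindent\emph{Reduction of the lower bound to a cylinder.} All widths of $K$ are at least $w$, so $wB\subset K-K$. In particular $we\in K-K$, which means that $K$ contains a segment $\{y_0\}\times I$. For $y\in L$, choose $z\in I$ with $(y,z)\in K$. By convexity, $K$ contains
\[
\{\tfrac13y+\tfrac23y_0\}\times(\tfrac13z+\tfrac23I),
\]
and $\frac13z+\frac23I\supset\frac13I$. Therefore
\begin{equation}\label{cyl}
(\tfrac23y_0,0)+\tfrac13(L\times I)\subset K,\qquad\text{so that}\qquad\tau_n(K)\ge\tfrac19\,\tau_n(L\times I).
\end{equation}

\noindent\emph{Lower bound for the cylinder.} Write $M=M_n(L)$ and fix $\delta>0$. Choose $o_0\in\operatorname{int}L$ with $\sup_{X\in\mathcal X_n}\E\|X\|_{L-o_0}\le M+\delta$. Let $o$ be the midpoint between $o_0$ and the centre of a largest ball in $L$. Then $L-o$ contains both $\frac12(L-o_0)$ and a centred ball of radius $\rho/2$. Hence $f=\frac\rho2\|\cdot\|_{L-o}$ is convex and $1$-Lipschitz on $e^\perp$, and
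\[
U_f(0,t)\le\rho\sqrt{2t}\,(M+\delta).
\]
Let $\widetilde U$ be given by Lemma \ref{smooth}. With $c=\pi/w$, define
\[
\varphi(y,z,t)=\widetilde U(y-o,t)+\Gamma_c(z)+ct-\rho/2 .
\]
Since $\widetilde U\ge f$, the sublevel sets of $\varphi$ are bounded and $\{\varphi(\cdot,0)\le0\}\subset L\times I$.

We check \eqref{sup}. Let $\Pi$ be a projection of rank at most $n$ with $\Pi\nabla\varphi=0$. Its compression $a$ to $e^\perp$ belongs to $\mathcal A_n$. If $z\ne0$, the bound $|\nabla\widetilde U|\le1$ gives
\[
|\Pi e|^2\le1-\frac{(e\cdot\nabla\varphi)^2}{|\nabla\varphi|^2}
=\frac{|\nabla\widetilde U|^2}{|\nabla\widetilde U|^2+\tan^2(cz)}\le\cos^2(cz).
\]
For $z=0$ the inequality $|\Pi e|^2\le\cos^2(cz)$ is trivial. It follows that
\[
\tr(\Pi D^2\varphi)=\tr(aD^2\widetilde U)+|\Pi e|^2\,\Gamma_c''(z)\le\widetilde U_t+c=\varphi_t .
\]
By Lemma \ref{bar}(b), the point $(o,0)$ belongs to $(L\times I)_t$ as soon as
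\[
\rho\sqrt{2t}\,(M+\delta)+\delta+\pi t/w\le\rho/2 .
\]
If $t<\min\{1/(32M^2),\ w\rho/(4\pi)\}$, this holds for small $\delta$. Together with \eqref{cyl}, we obtain
\[
\tau_n(K)\Big(M^2+\frac1{w\rho}\Big)\ge\frac1{288}.
\]
Finally, $M_{m-1}(L)=\ell(L)$ because $e^\perp$ has dimension $m-1$.\qed

\paragraph{Proof of Theorem \ref{exact}}
Let $o\in\operatorname{int}K$ and $f=\|\cdot\|_{K-o}$, and take $\widetilde U$ from Lemma \ref{smooth}. Projections of rank at most $n$ belong to $\mathcal A_n$, so $\widetilde U(x-o,t)-1$ satisfies \eqref{sup}. By Lemma \ref{bar}(b), and since $\delta$ is arbitrary, $o\in K_t$ whenever
\[
\sqrt{2t}\,\sup_{X\in\mathcal X_n}\E\|X\|_{K-o}<1 .
\]
This proves that $\omega_n(K)\le M_n(K)\le\ell(K)$.

For the converse, let $x\in K_t$ with $t>0$, and put $s=\sqrt{2t}$. Lemma \ref{outer}(a) with $f=\dist(\cdot,K)$, followed by Lemma \ref{centre}, gives
\[
\sqrt{M_n(K)}\le s^{-1/2}+r^{-1/2}.
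\]
If $n=m-1$, Lemma \ref{outer}(b) gives $\E\dist(x+sG,K)\le s$. By Jensen's inequality the same bound holds for every $X\in\mathcal X_m$, so we may replace $M_n(K)$ by $M_m(K)=\ell(K)$. It remains to let $t$ tend to $\tau_n(K)$.

If $K=-K$, take $f=r(\|\cdot\|_K-1)$, which is $1$-Lipschitz. The functions $U_f(\cdot,t)$ and $P_tf$ are even and convex, so they are smallest at $0$. Lemma \ref{outer} gives $r(sM_n(K)-1)\le s$ and, for $n=m-1$, $r(s\ell(K)-1)\le s\sqrt{2/\pi}$. Letting $t$ tend to $\tau_n(K)$, we obtain \eqref{sym}.\qed

\paragraph{Proof of Theorem \ref{cube}}
For $b\ge2$, put $\lambda(b)=k\gamma(b)/b$ and $c=b-1/b$. We shall use the inequalities
\begin{equation}\label{tail}
c\ge\tfrac34b,\qquad\gamma(c)\le \mathrm e\,\gamma(b),\qquad
\E(Z-u)_+^j\le\frac{j!\,\gamma(u)}{u^{j+1}}\quad(u>0,\ j=1,2).
\end{equation}
The last one follows from $\gamma(u+v)\le\gamma(u)\mathrm e^{-uv}$. By scaling, $(bQ_m)_{1/2}\ne\emptyset$ implies $\omega_n(Q_m)\le b$, and $(bQ_m)_{1/2}=\emptyset$ implies $\omega_n(Q_m)\ge b$.\\

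\noindent\emph{Survival.} On the real line, let $g_0(y)=b^2(|y|-c)_+^2$ and $g(\cdot,t)=P_tg_0$. Then $g_0(0)=0$, and $g_0(y)\le1$ exactly when $|y|\le b$. For $t>0$,
\[
g''(y,t)=2b^2\,\PP(|y+\sqrt{2t}\,Z|>c)\ge g''(0,t)\ge0 .
\]
Define
\[
\varphi(x,t)=\sum_{i=1}^m\big(g(x_i,t)-g(0,t)\big)+n\,g(0,t)-1 .
\]
A projection $\Pi$ of rank at most $n$ has $0\le\Pi_{ii}\le1$ and $\sum_i\Pi_{ii}\le n$. Therefore
\[
\tr(\Pi D^2\varphi)=\sum_i\Pi_{ii}\,g''(x_i,t)\le\sum_i\big(g''(x_i,t)-g''(0,t)\big)+n\,g''(0,t)=\varphi_t .
\]
Since $g\ge g_0$, the sublevel sets of $\varphi$ are bounded on bounded time intervals, and $\{\varphi(\cdot,0)\le0\}\subset bQ_m$. By \eqref{tail},
\[
n\,g(0,\tfrac12)=2nb^2\,\E(Z-c)_+^2\le\frac{4kb^2\gamma(c)}{c^3}\le26\,\lambda(b).
\]
Lemma \ref{bar}(b) shows that $0\in(bQ_m)_{1/2}$ if $\lambda(b)\le1/26$. This is the case for $b^2=\beta_k^2+7$, where $\lambda(b)\le \mathrm e^{-7/2}$. The upper bound follows.\\

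\noindent\emph{Construction of a subsolution.} Suppose that $x^*\in(bQ_m)_{1/2}$. After reflecting some coordinates we may assume that all $x_i^*\ge0$. The body $K=bQ_m-x^*$ then lies in $\{x_i\le b,\ 1\le i\le k\}$, and $0\in K_{1/2}$.

Now take $g_0(y)=\frac12(y-b)_+^2$, $g(\cdot,t)=P_tg_0$ and $q_0(y)=b(y-c)_+$. Note that $q_0$ is convex, and that $q_0\ge1$ on $[b,\infty)$. We have $g''(y,t)=\PP(y+\sqrt{2t}\,Z>b)$. If two independent copies of $y+\sqrt{2t}\,Z$ exceed $b$, so does their average. Hence
\begin{equation}\label{second}
g''(y,t)^2\le\PP(y+\sqrt t\,Z>b)\le P_{t/2}q_0(y).
\end{equation}
Let $\delta(t)=\delta_0\mathrm e^{b^2t/8}$ with $\delta_0=1/2000$, and put
\[
H(y,t)=\int_0^t\delta(s)\,P_{t-s/2}q_0(y)\,ds .
\]
This function is convex in $y$, vanishes at $t=0$, and solves $H_t=H''+\delta(t)P_{t/2}q_0$ for $t>0$. Define
\[
\varphi(x,t)=\sum_{i=1}^k(g-H)(x_i,t)-\int_0^t\frac{ds}{4\delta(s)} .
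\]
It vanishes on $K$ at time zero. Choose a unit vector $\nu\in\R^k\times\{0\}$ with $\nabla\varphi\in\R\nu$. The projection onto the orthogonal complement of $\nu$ in $\R^k\times\{0\}$ has rank $n$. Since $H''\ge0$,
\[
F_n(\nu,D^2\varphi)\ge\sum_{i\le k}(1-\nu_i^2)(g''-H'')(x_i,t)\ge\sum_{i\le k}(g''-H'')(x_i,t)-\max_{i\le k}g''(x_i,t).
\]
By the inequality $u\le\delta u^2+1/(4\delta)$ and by \eqref{second},
\[
\max_{i\le k}g''(x_i,t)\le\delta(t)\sum_{i\le k}P_{t/2}q_0(x_i)+\frac1{4\delta(t)} .
\]
These two estimates give \eqref{sub}. By Lemma \ref{bar}(a), $\varphi(0,\frac12)\le0$, and hence
\begin{equation}\label{key}
k\big(g(0,\tfrac12)-H(0,\tfrac12)\big)\le\frac2{\delta_0b^2}.
\end{equation}

\noindent\emph{Extinction.} We estimate the two terms in \eqref{key}. First,
\[
g(0,\tfrac12)\ge\frac{\gamma(b)}2\int_0^{1/b}v^2\mathrm e^{-bv-v^2/2}\,dv\ge\frac{\mathrm e^{-9/8}\gamma(b)}{6b^3}\ge\frac{\gamma(b)}{19\,b^3}.
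\]
Next, let $0\le s\le\frac12$ and $\sigma=\sqrt{1-s}$. Using \eqref{tail}, $\sigma^{-2}\ge1+s$ and $c^2\ge b^2/2$, we get
\[
P_{(1-s)/2}\,q_0(0)=b\sigma\,\E(Z-c/\sigma)_+\le\frac{b\,\gamma(c/\sigma)}{c^2}\le\frac{2\mathrm e\,\gamma(b)}b\,\mathrm e^{-b^2s/4}.
\]
Integrating against $\delta(s)$ gives $H(0,\frac12)\le16\mathrm e\,\delta_0\gamma(b)/b^3$. Since $\frac1{19}-16\mathrm e\,\delta_0\ge\frac1{40}$, inequality \eqref{key} implies $\lambda(b)\le160000$.

If $\beta_k^2\ge29$, take $b^2=\beta_k^2-25$. Then $b\ge2$ and $\lambda(b)\ge \mathrm e^{25/2}>160000$. So $(bQ_m)_{1/2}$ is empty and $\omega_n(Q_m)^2\ge\beta_k^2-25$. If $\beta_k^2<29$, the lower bound is trivial.\qed

\paragraph{Proof of Corollary \ref{cor}}
Take $F=F_n^+$, and let $\tau^\circ=\sup\{t:0\in K_t\}$. By Theorem \ref{limit} below, $V=(2\tau^\circ)^{-1/2}$. Since $\tau^\circ\le\tau_n(K)$, all upper bounds on $\tau_n(K)$ apply to $\tau^\circ$.

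The lower bounds apply as well, because for $K=-K$ their proofs show that the origin survives. In Theorem \ref{main} we may take $y_0=0$, since $K-K=2K$, and $o_0=o=0$. In Theorem \ref{exact} we may take $o=0$. In Theorem \ref{cube} the surviving point is $0$. This proves the corollary for $n\le m-1$.

For the cube with $n\ge m$, \cite[Theorem 1.1]{GK} states that $V=(2\tau)^{-1/2}$, where $\tau$ is the extinction time of $Q_m$ under mean curvature flow. Theorem \ref{cube} then applies with $k=m$.\qed

\appendix
\section{Convergence of the game}

The convergence of the game to a curvature flow is due to Guillen and Kobzar \cite{GK}, following Kohn and Serfaty \cite{KS}. We include a proof of the precise form used above. As in \cite{GK}, it rests on a theorem of Banaszczyk \cite{Ba}: if the columns of $A$ lie in the unit ball of a Euclidean space and $N\ge0$ is a symmetric operator on that space, then there are signs $\eta$ with $\langle NA\eta,A\eta\rangle\le\tr N$.

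\begin{theo}\label{limit}
Let $K=-K$, $1\le n\le m-1$ and $F=F_n^+$. Then $V_T/\sqrt T\to(2\tau^\circ)^{-1/2}$, where $\tau^\circ=\sup\{t:0\in K_t\}$.
\end{theo}

\begin{proof}
Step i.) Let $V_T(x)$ be the value of the game started at $x$, and let $r=r(K)$. The function $V_T(\cdot)$ is $1/r$-Lipschitz. Paul may play zero vectors. By choosing the signs one at a time, Carol can keep the Euclidean length of the sum of $S$ rounds below $\sqrt{nS}$. Hence
\[
V_T(x)\le V_{T+S}(x)\le V_T(x)+\sqrt{nS}/r .
\]
Put $v^\eps(x,t)=\sqrt2\,\eps\,V_{\lfloor t/\eps^2\rfloor}\big(x/(\sqrt2\,\eps)\big)$. Every sequence $\eps\to0$ has a subsequence along which $v^\eps$ converges locally uniformly. The limit $v$ is continuous, and $v(x,t)\ge v(x,0)=\|x\|_K$.\\

\noindent Step ii.) We show that $v$ solves \eqref{ls}. We have
\[
v^\eps(x,t+\eps^2)=\max_A\min_\eta v^\eps(x+\sqrt2\,\eps A\eta,\,t).
\]
This scheme is monotone and commutes with the addition of constants. By Taylor's formula and the argument of Barles and Souganidis \cite{BS}, it suffices to check the following. If $(p_\eps,N_\eps)\to(p,N)$, then all limit points of
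\[
J_\eps=\max_A\min_\eta\big\{\sqrt2\,\eps^{-1}p_\eps\cdot A\eta+\langle N_\eps A\eta,A\eta\rangle\big\}
\]
lie between the lower and upper envelopes of $F_n^+$ at $(p,N)$.

For the lower bound, choose a unit vector $\nu_\eps$ with $p_\eps\in\R\nu_\eps$, and compress $N_\eps$ to $\nu_\eps^\perp$. Paul plays orthonormal eigenvectors for the positive eigenvalues among the $n$ largest, completed by zero vectors. This gives $J_\eps\ge F_n^+(\nu_\eps,N_\eps)$.

For the upper bound, fix $A$. Apply Banaszczyk's theorem to the positive part of the compression of $N_\eps$ to the span of the columns. It gives signs with
\[
\langle N_\eps A\eta,A\eta\rangle\le\tr(\Pi N_\eps),
\]
where $\Pi$ is a projection of rank at most $n$ with range in that span. Replacing $\eta$ by $-\eta$ if necessary, we make the linear term nonpositive. This settles the case $p=0$, because every such $\Pi$ annihilates a nonzero vector.

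Suppose that $p\ne0$. If some column $a$ has $|p_\eps\cdot a|\ge\sqrt\eps$, Carol can make the linear term at most $-\sqrt{2/\eps}$, while the quadratic term stays bounded. Otherwise all columns are within $O(\sqrt\eps)$ of $p_\eps^\perp$. The preceding argument, applied to their projections onto $p_\eps^\perp$, gives the bound $F_n^+(p_\eps,N_\eps)+O(\sqrt\eps)$, uniformly in $A$.\\

\noindent Step iii.) Both parts of Lemma \ref{bar} apply to $v-1$, so $K_t=\{v(\cdot,t)\le1\}$. Let $V$ be a limit point of the bounded sequence $V_T/\sqrt T$, and fix $t>0$. Taking $\eps=\sqrt{t/T}$ along the corresponding subsequence, we obtain a limit $v$ with $v(0,t)=\sqrt{2t}\,V$. Thus $0\in K_t$ if and only if $\sqrt{2t}\,V\le1$. This identifies $V$ as $(2\tau^\circ)^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} {\sc L.~Ambrosio and H.~M. Soner}, {\em Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom., 43 (1996), pp.~693--737.

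\bibitem{Ba} {\sc W.~Banaszczyk}, {\em A Beck--Fiala-type theorem for Euclidean norms}, European J. Combin., 11 (1990), pp.~497--500.

\bibitem{BS} {\sc G.~Barles and P.~E. Souganidis}, {\em Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal., 4 (1991), pp.~271--283.

\bibitem{BLT} {\sc T.~Bourni, M.~Langford, and G.~Tinaglia}, {\em Collapsing ancient solutions of mean curvature flow}, J. Differential Geom., 119 (2021), pp.~187--219.

\bibitem{BCQ} {\sc R.~Buckdahn, P.~Cardaliaguet, and M.~Quincampoix}, {\em A representation formula for the mean curvature motion}, SIAM J. Math. Anal., 33 (2001), pp.~827--846.

\bibitem{CGG} {\sc Y.-G. Chen, Y.~Giga, and S.~Goto}, {\em Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom., 33 (1991), pp.~749--786.

\bibitem{CDPY} {\sc B.~Choi, W.~Du, S.~C. Park, and J.~Youn}, {\em Sharp dynamical isoperimetric principle for mean curvature flow}. arXiv:2610.10461, 2026.

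\bibitem{CM} {\sc T.~H. Colding and W.~P. Minicozzi II}, {\em Width and mean curvature flow}, Geom. Topol., 12 (2008), pp.~2517--2535.

\bibitem{DHP} {\sc L.~Denis, M.~Hu, and S.~Peng}, {\em Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths}, Potential Anal., 34 (2011), pp.~139--161.

\bibitem{ES1} {\sc L.~C. Evans and J.~Spruck}, {\em Motion of level sets by mean curvature I}, J. Differential Geom., 33 (1991), pp.~635--681.

\bibitem{ES3} {\sc L.~C. Evans and J.~Spruck}, {\em Motion of level sets by mean curvature III}, J. Geom. Anal., 2 (1992), pp.~121--150.

\bibitem{FS} {\sc W.~H. Fleming and H.~M. Soner}, {\em Controlled Markov Processes and Viscosity Solutions}, Springer, 2nd~ed., 2006.

\bibitem{Giga} {\sc Y.~Giga}, {\em Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{GY} {\sc Y.~Giga and K.~Yama-uchi}, {\em On a lower bound for the extinction time of surfaces moved by mean curvature}, Calc. Var. Partial Differential Equations, 1 (1993), pp.~417--428.

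\bibitem{GK} {\sc N.~Guillen and V.~A. Kobzar}, {\em Online Koml\'os converges to mean curvature flow}. arXiv:2607.08943, 2026.

\bibitem{Hu} {\sc G.~Huisken}, {\em Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom., 20 (1984), pp.~237--266.

\bibitem{KS} {\sc R.~V. Kohn and S.~Serfaty}, {\em A deterministic-control-based approach to motion by curvature}, Comm. Pure Appl. Math., 59 (2006), pp.~344--407.

\bibitem{ST} {\sc H.~M. Soner and N.~Touzi}, {\em A stochastic representation for mean curvature type geometric flows}, Ann. Probab., 31 (2003), pp.~1145--1165.

\bibitem{Sp} {\sc J.~Spencer}, {\em Balancing games}, J. Combin. Theory Ser. B, 23 (1977), pp.~68--74.

\end{thebibliography}

\end{document}
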